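\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dlm}{\textsc{DeLaM}}
\newcommand{\dlw}{\textsc{DeLaM}$_\omega$}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Nat}{\op{Nat}}
\newcommand{\Ty}{\op{Ty}}
\newcommand{\El}{\op{El}}
\newcommand{\Ctx}{\op{Ctx}}
\newcommand{\Typ}{\op{Typ}}
\newcommand{\Trm}{\op{Trm}}
\newcommand{\ze}{\op{zero}}
\newcommand{\su}{\op{succ}}
\newcommand{\rec}{\op{natrec}}
\newcommand{\bx}{\op{box}}
\newcommand{\lb}{\op{letbox}}
\newcommand{\elim}{\op{elim}}
\newcommand{\seal}{\op{seal}}
\newcommand{\idx}{\op{idx}}
\newcommand{\wk}{\op{wk}}
\newcommand{\id}{\op{id}}
\newcommand{\at}{\,@\,}
\newcommand{\cl}[1]{\langle #1\rangle}
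\newcommand{\M}{\mathcal{M}}
\newcommand{\hd}{\rightsquigarrow}
\newcommand{\ev}{\mathrel{\triangleright}}
\newcommand{\sep}{\mid}

\title{\dlm{} at Every Layer: Strong Normalization and Decidable Type
Checking for a Tower of Dependent Modal Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\dlm{} extends Martin-L\"of type theory with one layer of meta-programs, which
quote, run and recurse on code. It is known to be weakly normalizing and to have
decidable convertibility. We extend it to infinitely many layers, each of which can
quote, run and recurse on the code of all lower layers, and we close the universes
under the modal types. At every layer we prove strong normalization, decidability of
convertibility and of type checking, canonicity and consistency. The restriction to
lower layers cannot be dropped: a layer that recurses on and runs its own code is
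inconsistent.
\end{abstract}

\section{Introduction}

Hu and Pientka~\cite{HP24a} introduce layers into modal type theory in order to
reconcile normalization with the intensional analysis of code. Their dependent type
theory \dlm{}~\cite{HP24b,HP25} puts one layer of meta-programs on top of
Martin-L\"of type theory (MLTT). A meta-program may quote open MLTT code, run it, and
recurse on its structure. They prove that \dlm{} is weakly normalizing and that its
convertibility is decidable, and they deduce its consistency.

A meta-program of \dlm{} cannot itself be quoted, so a tactic cannot generate or
inspect another tactic. Hu and Pientka suggest adding further layers, and do so for
simple types~\cite{HP24c}. M\oe bius~\cite{JGMP22} has pattern matching on code at
all levels over System~F, but it guarantees neither coverage nor normalization. To
our knowledge, no dependent type theory with recursion on code has been justified
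beyond the first meta-layer. There are two obstacles. The recursor of the second
layer needs a branch for every construct of the first, including the first recursor.
Moreover, the model of \dlm{} stores the meaning of every subterm inside the meaning
of a piece of code, and it is indexed by pairs of layers.

In this paper we define \dlw{}, which has a layer for every natural number. Layer
$0$ is MLTT, and layer $1$ contains a fully annotated presentation of \dlm{}. For
every $n$, we prove the following about layer $n$.
\begin{itemize}
\item Well-typed expressions are strongly normalizing (Theorem~\ref{thm:sn}).
\item Convertibility and type checking are decidable (Theorems~\ref{thm:conv}
  and~\ref{thm:check}).
\item Canonicity and consistency hold (Theorem~\ref{thm:canon}).
\end{itemize}
Already for $n=1$ this goes beyond~\cite{HP24b,HP25}: normalization is strong, type
checking is covered, and the universes contain the modal types. One would like to go
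further still and have a single layer that handles its own code. We show that such a
layer is inconsistent (Theorem~\ref{thm:loop}).

The proof uses a Kripke logical relation in the style of Abel, \"Ohman and
Vezzosi~\cite{AOV18} and Allen~\cite{All87}. Unlike the relation for \dlm{}, it
treats code as mere syntax. Layers matter only in the fundamental theorem, which is
proved by induction on them. When a piece of code is run, the theorem for the layer
of that code supplies its meaning. A related separation of an object language from
the computations over it is found in Cocon~\cite{PTAFZ19}.

\section{A Tower of Dependent Layered Modal Type Theories}\label{sec:sys}

\subsection{Highlights}

From \dlm{} we take the distinction between code and programs, the contextual types
at universe level $0$, and the shape of the recursor. Three further decisions let us
iterate the construction.

\paragraph{Rules as telescopes.}
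We present the premises of each typing rule as a telescope of meta-variables, much as
in~\cite{BHL20}. These meta-variables are themselves global variables of the theory.
So the branch for an operator can bind exactly the premises of its rule, and the
recursor is generated from the rules of the layers below.

\paragraph{Global binders.}
The code of a meta-program contains binders for global variables. A recursive call
under such a binder is a function of the bound variables, as in the iteration over
higher-order abstract syntax of Sch\"urmann, Despeyroux and Pfenning~\cite{SDP01}.
The variables belong to a lower layer than the code. Hence instantiating them does
not change its size.

\paragraph{Ghost arguments.}
The branch for $\lambda$ in \dlm{} receives the codomain only up to conversion. We
call such an argument a \emph{ghost}. It is compared up to conversion even inside
code, and there is no recursive call on it.

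\subsection{Syntax}

Each layer $j\ge 0$ has two \emph{modes}: the \emph{dynamic} mode $j$ for programs
and the \emph{static} mode $j^\circ$ for code. Modes $\mu$ are partially ordered by
$j^\circ\le j\le j+1$.
\begin{align*}
l &::= \ell \sep 0 \sep 1+l \sep l\sqcup l' && \text{(Levels)}\\
A &::= @\,l \sep T\at l && \text{(Classifiers of types and terms)}\\
e,s,t,S,T &::= x \sep u[\vec w;\delta] \sep o(\vec w;\vec e\,) && \text{(Expressions)}\\
\Gamma,\Delta &::= \cdot \sep g \sep \Gamma,x:T\at l && \text{(Local contexts)}\\
\delta &::= \cdot \sep \wk_g \sep \delta,t && \text{(Local substitutions)}\\
K &::= \op{Level} \sep \Ctx_j \sep [V;\Delta\vdash_\mu A] && \text{(Sorts)}\\
w &::= l \sep \Delta \sep \cl{V;\Delta.\,e} && \text{(Values)}\\
\Psi,\Theta,V &::= \cdot \sep \Psi,v:K && \text{(Global contexts, or telescopes)}
\end{align*}
A global variable $v$ is a level variable $\ell$, a context variable $g$, or a
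\emph{hole} $u$. Holes are contextual meta-variables~\cite{NPP08,BP11}. A hole takes
values $\vec w$ for its parameters $V$ and terms $\delta$ for its local context
$\Delta$. The value for a hole is a \emph{closure} $\cl{V;\Delta.\,e}$, written
$\cl e$ for short. It binds the variables of $V$ and $\Delta$, and it has no free
local variables. The entry $\wk_g$ stands for the unnamed variables of $g$. An
\emph{operator} $o$ takes values as \emph{parameters} and expressions as
\emph{arguments}. An argument may bind global and local variables.

The \emph{layer} of a sort, and of its variables and values, is $-1$ for
$\op{Level}$. It is $j$ for $\Ctx_j$ and for the sorts of holes with
$\mu\in\{j,j^\circ\}$. Operators also have layers.

We identify levels that agree under all assignments of natural numbers to their
variables. This is decidable, since every level is uniquely of the form
$k\sqcup\bigsqcup_i(k_i+\ell_i)$ with distinct $\ell_i$ and $k\ge\max_i k_i$. We
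write $\|l\|$ for the value of $l$ when all variables are $0$. We omit levels and
other parameters when they can be inferred.

Variables are named, and we work up to renaming of bound variables. All expressions
are \emph{well scoped}: they obey the typing rules below if we retain only the modes,
the distinction between types and terms, and the heads and lengths of local contexts.
We write $e[\vec w,\delta]$ or $e[\theta]$ for substitution, defined in
Section~\ref{sec:syn}. A telescope or context written in place of values or terms
stands for its identity substitution.

\subsection{Typing and Equivalence Judgments}

An operator $o$ of layer $k$ is given by a \emph{signature}
\[
o:\bigl(\Theta;\ (V_1;\Xi_1)\,u_1:A_1,\ \dots,\ (V_m;\Xi_m)\,u_m:A_m\bigr)\Rightarrow A_o .
\]
Here $\Theta$ declares the parameters. The $i$-th argument binds the global variables
$V_i$ and the local variables $\Xi_i$. Ghost arguments are marked by $\dagger$. The
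telescopes $\Theta$ and $V_i$ contain only sorts of layers below $k$. For a mode
$\mu$ of layer $j\ge k$, the \emph{template} of $o$ is the telescope
\[
P_o^\mu=\Theta,\ \gamma:\Ctx_j,\ u_1:[V_1;\gamma,\Xi_1\vdash_{\mu_1}A_1],\ \dots,\
u_m:[V_m;\gamma,\Xi_m\vdash_{\mu_m}A_m],
\]
where $\mu_i=j$ for ghosts and $\mu_i=\mu$ otherwise. An expression
$o(\vec w;\vec e\,)$ in the local context $\Gamma$ determines the \emph{instance}
$\theta=(\vec w,\Gamma,\cl{e_1},\dots,\cl{e_m})$ of the template. We also write
$o(\theta)$ for this expression.

Let $\mu$ have layer $j$. The judgment $\Psi;\Gamma\vdash_\mu e:A$ has four rules.
\begin{gather*}
\frac{x:T\at l\in\Gamma}{\Psi;\Gamma\vdash_\mu x:T\at l}\qquad
\frac{u:[V;\Delta\vdash_{\mu'}A]\in\Psi\quad \mu'\le\mu\quad \Psi\vdash\vec w:V\quad
      \Psi;\Gamma\vdash_\mu\delta:\Delta[\vec w]}
     {\Psi;\Gamma\vdash_\mu u[\vec w;\delta]:A[\vec w,\delta]}\\[1ex]
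\frac{o\text{ has layer}\le j\quad \Psi\vdash\theta:P_o^\mu\quad\theta(\gamma)=\Gamma}
     {\Psi;\Gamma\vdash_\mu o(\theta):A_o[\theta]}\qquad
\frac{\Psi;\Gamma\vdash_\mu t:T\at l\quad \Psi;\Gamma\vdash_j T\approx T':@\,l}
     {\Psi;\Gamma\vdash_\mu t:T'\at l}
\end{gather*}
The auxiliary judgments are as follows.
\begin{itemize}
\item A level over $\Psi$ has sort $\op{Level}$. A context has sort $\Ctx_j$ if its
  head variable, if any, has layer at most $j$ and its types are well formed in mode
  $j$. A closure $\cl e$ has sort $[V;\Delta\vdash_\mu A]$ if
  $\Psi,V;\Delta\vdash_\mu e:A$.
\item The sort $[V;\Delta\vdash_\mu A]$ of layer $j$ is well formed if $V$ is a
  well-formed telescope of layers below $j$, and $\Delta$ and $A$ are well formed in
  mode $j$ over $\Psi,V$.
\item Lists $\vec w$ and $\delta$ are typed from left to right. Each entry is checked
  against its declaration, instantiated by the earlier entries. The entry $\wk_g$
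  matches the head $g$, and it requires that $\Gamma$ has head $g$.
\end{itemize}
The ambient contexts $\Psi$ and $\Gamma$ are always assumed to be well formed, the
latter in mode $j$. The rules do not check them again.

The equivalence $\Psi;\Gamma\vdash_\mu e\approx e':A$ has symmetry, transitivity,
conversion, and congruence rules for variables, holes and operators. It extends
componentwise to lists, contexts, classifiers, sorts and values. Levels must be
identical, and closures are compared in the mode of their sort. Dynamic modes also
have the rules of Section~\ref{sec:comp}.

Every rule carries additional premises, its \emph{guards}. They say that the sorts
and types which the rule adds to the contexts, or shows in its conclusion, are well
formed. In an equivalence rule they also say that both sides have the stated
classifier. Guards only serve our inductions; Lemma~\ref{lem:guards} shows that they
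are redundant.

The operators of layer $0$ are those of MLTT with Tarski-style universes. A hat marks
the encoding of a type.
\begin{align*}
&\Nat:()\Rightarrow @\,0\qquad \Ty:(\ell)\Rightarrow @\,1+\ell\qquad
 \El:(\ell;\ t:\Ty_\ell)\Rightarrow @\,\ell\\
&\Pi:(\ell,\ell';\ S:@\,\ell,\ (x:S)\,T:@\,\ell')\Rightarrow @\,\ell\sqcup\ell'\\
&\widehat\Nat:()\Rightarrow\Ty_0\qquad\widehat\Ty:(\ell)\Rightarrow\Ty_{1+\ell}\qquad
 \widehat\Pi:(\ell,\ell';\ s:\Ty_\ell,\ (x:\El\,s)\,t:\Ty_{\ell'})\Rightarrow\Ty_{\ell\sqcup\ell'}\\
&\ze:()\Rightarrow\Nat\qquad\su:(\,;\ t:\Nat)\Rightarrow\Nat\\
&\rec:(\ell;\ (x:\Nat)\,M:@\,\ell,\ s:M[\ze],\ (x:\Nat,y:M[x])\,s':M[\su\,x],\ t:\Nat)\Rightarrow M[t]\\
&\lambda:(\ell,\ell';\ S:@\,\ell,\ (x:S)\,T^\dagger:@\,\ell',\ (x:S)\,t:T[x])\Rightarrow\Pi(S,T)\\
&\op{app}:(\ell,\ell';\ S:@\,\ell,\ (x:S)\,T:@\,\ell',\ t:\Pi(S,T),\ s:S)\Rightarrow T[s]
\end{align*}

\subsection{Meta-programming Modalities}\label{sec:modal}

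Suppose that the finitely many operators of layers up to $j$ are defined. We now give
the finitely many operators of layer $j+1$.

\paragraph{Contextual types.}
For $B\in\{\Typ,\Trm\}$ we define the \emph{indices} $I_B$ and the sort $C_B$ of code:
\begin{align*}
I_\Typ&=(\ell,\ g:\Ctx_j), & C_\Typ&=[g\vdash_{j^\circ}@\,\ell],\\
I_\Trm&=(\ell,\ g:\Ctx_j,\ U:[g\vdash_j@\,\ell]), & C_\Trm&=[g\vdash_{j^\circ}U\at\ell].
\end{align*}
We use $\iota$ for values of $I_B$. The operators are
\begin{align*}
&\Box_B:(I_B)\Rightarrow @\,0\qquad\widehat\Box_B:(I_B)\Rightarrow\Ty_0\qquad
 \bx_B:(I_B,c:C_B)\Rightarrow\Box_B(I_B)\\
&\lb_B:(I_B,\ell';\ (x:\Box_B(I_B))\,M:@\,\ell',\ (c:C_B)\,s:M[\bx_B(I_B,c)],\ t:\Box_B(I_B))\Rightarrow M[t].
\end{align*}
The body $s$ runs the code by using the hole $c$ in a dynamic mode.

\paragraph{Meta-functions.}
A \emph{quantifier} $q=(\Theta\mid V)$ is a well-formed telescope $\Theta,V$ of
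layers at most $j$ with $V$ nonempty. We choose a finite set $Q_{j+1}$ of new
quantifiers. It includes $(\cdot\mid\ell)$, $(\cdot\mid g:\Ctx_j)$ and
$(\ell,g\mid U:[g\vdash_j@\,\ell])$, if these are not yet present. Whenever an
argument of an operator of layer at most $j$ binds a nonempty $V$, we also require
$Q_1\cup\dots\cup Q_{j+1}$ to contain some $(\Theta\mid V)$, with $\Theta$ among the
parameters of that operator. We fix one such quantifier for the argument. Our results
hold for every choice. Each $q\in Q_{j+1}$ has the following operators, where $V'$ is
a copy of $V$.
\begin{align*}
&\forall_q:(\Theta,\ell;\ (V)\,T:@\,\ell)\Rightarrow @\,\ell\qquad
 \widehat\forall_q:(\Theta,\ell;\ (V)\,t:\Ty_\ell)\Rightarrow\Ty_\ell\\
&\Lambda_q:(\Theta,\ell;\ (V)\,T^\dagger:@\,\ell,\ (V)\,t:T[V])\Rightarrow\forall_q(T)\\
&\op{App}_q:(\Theta,\ell,V';\ (V)\,T^\dagger:@\,\ell,\ t:\forall_q(T))\Rightarrow T[V']
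\end{align*}
We call $\Pi$ and $\forall_q$ \emph{products} and treat them together. A product is
written $\mathcal Q(a)$, where the \emph{annotation} $a$ lists its parameters and
arguments. Its abstraction is $\lambda_aX.\,t$ and its application is $t\cdot_a s$.
For $\Pi$, $X$ is a local variable and $s$ is a term. For $\forall_q$, $X$ is $V$ and
$s$ is a list of values.

\paragraph{Seals.}
Layer $1$ also has the two operators
\[
\seal:(\ell;\ T^\dagger:@\,\ell)\Rightarrow @\,\ell\qquad\text{and}\qquad
\seal:(\ell;\ T^\dagger:@\,\ell,\ t^\dagger:T)\Rightarrow T.
\]
They are identities that put a dynamic expression into code as a leaf.

\paragraph{Recursors.}
A context $\Delta$ and a classifier $A$ determine $B$ and the indices
$\idx(\Delta,A)$. These are $(l,\Delta)$ if $A$ is $@\,l$, and $(l,\Delta,\cl T)$ if
$A$ is $T\at l$. Given motives $M_\Typ$ and $M_\Trm$, put
\[
\M(\Delta,A,e)=M_B[\,\idx(\Delta,A);\ \bx_B(\idx(\Delta,A),\cl e)\,].
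\]
The recursor has the signature
\[
\elim_B:(\ell_\Typ,\ell_\Trm,I_B;\ \vec M,\ \vec b,\ t:\Box_B(I_B))\Rightarrow M_B[I_B;t].
\]
The arguments $\vec M$ are the two motives
$(I_{B'};\,x:\Box_{B'}(I_{B'}))\,M_{B'}:@\,\ell_{B'}$. The arguments $\vec b$ are one
branch for local variables and one for \emph{every} operator $o$ of layer at most $j$:
\begin{align*}
(I_\Trm,c:C_\Trm)\ b_{\op{var}}&:M_\Trm[I_\Trm;\bx_\Trm(I_\Trm,c)],\\
(P_o^{j^\circ};\ \vec y\,)\ b_o&:\M(\gamma,A_o,o(\Theta;\vec u)).
\end{align*}
The local variables $\vec y$ are the recursive calls. There is one for each argument
$u_i$ of $o$ that is not a ghost:
\[
y_i:\ \forall V_i.\ \M((\gamma,\Xi_i),A_i,u_i).
\]
Here $\forall$ is the quantifier fixed for that argument. It is omitted if $V_i$ is
empty.

\subsection{Computation Rules}\label{sec:comp}

The following are the \emph{redexes} and their contracta.
\begin{gather*}
(\lambda_{a'}X.\,t)\cdot_a s\mapsto t[s]\qquad \seal\ e\mapsto e\qquad
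\lb(\iota;M,c.s,\bx(\iota',w))\mapsto s[w]\\
\rec(M,s,s',\ze)\mapsto s\qquad\rec(M,s,s',\su\,t)\mapsto s'[t,\rec(M,s,s',t)]\\
\El\,\widehat\Nat\mapsto\Nat\qquad\El\,\widehat\Ty_l\mapsto\Ty_l\qquad
\El\,\widehat\Box(\iota)\mapsto\Box(\iota)\\
\El\,\widehat\Pi(s,x.t)\mapsto\Pi(\El\,s,x.\El\,t)\qquad
\El\,\widehat\forall_q(V.t)\mapsto\forall_q(V.\El\,t)\\
\elim(\iota;\vec M,\vec b,\bx(\iota',\cl x))\mapsto b_{\op{var}}[\iota',\cl x]\qquad
\elim(\iota;\vec M,\vec b,\bx(\iota',\cl{o(\theta)}))\mapsto b_o[\theta;\vec r\,]
\end{gather*}
In the rules for $\El$, the parameters on the right are those of the encoding. In the
last rule, $\theta(\gamma)$ is the context in $\iota'$, and
\[
r_i=\Lambda V_i.\ \elim(\iota_i;\vec M,\vec b,\bx(\iota_i,\cl{e_i})),\qquad
\iota_i=\idx((\gamma,\Xi_i),A_i)[\theta],
\]
where $e_i$ is the $i$-th argument of $o(\theta)$. The annotation of $\Lambda$ is read
off from the type of $y_i$. To preserve scoping, we require that the eliminator and
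the constructor of a redex belong to the same type former, and that corresponding
contexts among their parameters have the same heads and lengths.

Dynamic modes have two more equivalence rules:
\[
\frac{r\mapsto r'\qquad\Psi;\Gamma\vdash_j r:A\qquad\Psi;\Gamma\vdash_j r':A}
     {\Psi;\Gamma\vdash_j r\approx r':A}\qquad
\frac{\Psi;\Gamma\vdash_j t:\mathcal Q(a)}
     {\Psi;\Gamma\vdash_j \lambda_aX.\,t\cdot_aX\approx t:\mathcal Q(a)}
\]

\subsection{A Note on the Relation to \dlm{}}

The modes $0^\circ$, $0$ and $1$ are the layers \textsc{c}, \textsc{d} and \textsc{m}
of~\cite{HP24b}. For $j=0$, our recipe yields the two motives and thirteen branches
of its recursor. Apart from the new operators, there are three differences.
\begin{itemize}
\item We annotate $\lambda$, $\bx$ and meta-functions with their full types, as
  \dlm{} does for applications. Inferring annotations is not treated here.
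\item The variable branch binds ordinary code, so the layer \textsc{v} is not needed.
\item We omit the level $\omega$. No variable or elimination in \dlm{} has that
  level, so its terms of level $\omega$ are literal abstractions of judgments with
  free level variables. We keep those judgments.
\end{itemize}

Typing in modes $j$ and $j^\circ$ differs only in the rule for holes. For $j\ge1$, a
hole that is not allowed in code can be wrapped in $\seal$. So every expression of
layer $j\ge1$ can be quoted, up to the insertion of seals. The recursor visits all
arguments except ghosts, and it hands parameters to the branches as values of their
own layer. We do not add variables for global contexts. Consequently, a recursive
call under a global binder can be instantiated, but it cannot be turned back into code
under that binder.

\section{Syntactic Operations and Properties}\label{sec:syn}

A substitution $\theta$ replaces some global variables by values, and then local
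variables by terms. Its local part does not enter values. It is structural except in
two cases. If $\theta(g)=\Delta$, then the unnamed variables of $g$ are replaced by
the variables of $\Delta$, both in binders and in $\wk_g$. If
$\theta(u)=\cl{V;\Delta.\,e}$, then
\[
u[\vec w;\delta][\theta]=e[\,\vec w[\theta]/V,\ \delta[\theta]/\Delta\,].
\]
Give $\op{Level}$ and $\Ctx_j$ \emph{depth} $0$, and give $[V;\Delta\vdash_\mu A]$ the
least positive depth above all depths in $V$. The depth of $\theta$ is the largest
depth of a global variable that it replaces, or $-1$ if there is none. The inner
substitution above has smaller depth than $\theta$. So substitution is defined by
induction on depth and then on the expression. The identity value of a hole is
$\cl{V;\Delta.\,u[V;\Delta]}$.

\begin{lemma}[Algebra of Substitutions]\label{lem:alg}
$e[\id]=e$, $\id\circ\theta=\theta$ and $e[\theta][\theta']=e[\theta\circ\theta']$.
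If $r\mapsto r'$, then $r[\theta]\mapsto r'[\theta]$.
\end{lemma}
\begin{proof}
The identity laws follow by induction on depth and then on the expression. For
composition, use the sum of the two depths in place of the depth. The only case that
is not structural is $\theta(u)=\cl e$. Let $\alpha$ be the inner substitution and
$\alpha'$ the result of applying $\theta'$ to its entries. We need
$e[\alpha][\theta']=e[\theta'][\alpha']$. By IH both sides are one simultaneous
substitution applied to $e$, because $\alpha$ and $\alpha'$ have smaller depth than
$\theta$. Finally, substitution preserves the form of a redex, and a contractum is
obtained by substituting parts of the redex into a fixed expression.
\end{proof}

\begin{lemma}[Structural Properties]\label{lem:struct}
All judgments have the following properties.
\begin{enumerate}
\item (Weakening) They are preserved when declarations are added.
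\item (Lifting) A judgment in mode $\mu$ holds in every mode $\mu'\ge\mu$.
\item (Substitution) They are preserved by well-typed substitutions whose local part
  is typed in the mode of the judgment.
\item (Context Equivalence) They are preserved when a declared sort or type is
  replaced by an equivalent one.
\item (Equivalent Substitutions) If $e\approx e':A$, and $\theta\approx\theta'$ are
  both as in~(3), then $e[\theta]\approx e'[\theta']:A[\theta]$. The same holds for
  values.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (1) and (2) are inductions on derivations. For (3), we do induction on the depth
of $\theta$ and then on the derivation. The rules for operators and computation are
stable by Lemma~\ref{lem:alg}. If a hole of mode $\mu'$ is used in mode $\mu$ and
$\theta(u)=\cl e$, we lift $e$ from $\mu'$ to $\mu$. The inner substitution is well
typed by IH and has smaller depth, so we may apply it to $e$.

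For (4), the identity value of a variable also has every sort equivalent to the
declared one. This follows by induction on depth, using (3) and conversion. The same
holds for a local variable by conversion. Now apply (3) to the identity substitution.

For (5), it suffices by (3) and transitivity to treat a typing derivation of $e=e'$.
We use the same induction as in (3). Under a binder, IH on the guards shows that the
two instances of the new declarations are equivalent, so (4) lets us work with the
left ones. At a replaced hole we have bodies $e_1\approx e_2$ and inner substitutions
$\alpha\approx\alpha'$. Then $e_1[\alpha]\approx e_2[\alpha]$ by (2) and (3), and
$e_2[\alpha]\approx e_2[\alpha']$ by IH at smaller depth. The other cases follow by
congruence and conversion.
\end{proof}

\begin{lemma}[Presupposition]\label{lem:guards}
Every template $P_o^\mu$ is well formed, and so is $A_o$ over it. In well-formed
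contexts, the guards of each rule follow from its other premises.
\end{lemma}
\begin{proof}
We go through the operators in the order in which they were introduced. A signature
mentions only earlier operators and earlier variables of the same signature, and its
classifiers are checked directly. For $\elim$, each $P_o^{j^\circ}$ is well formed
because $o$ is earlier. Hence the indices and closures in each $\M(\cdots)$ are
well-typed values, and $\M(\cdots)$ is a well-typed instance of a motive. The
quantifiers in the types of $\vec y$ are available by the choice of $Q_{j+1}$.

Once a template is well formed, the guards of its typing rule follow by substitution.
The guards for variables and holes follow in the same way from the contexts. For a
congruence rule, Lemma~\ref{lem:struct}(4,5) gives the right side the classifier of
the left side.
\end{proof}

\begin{lemma}[Inversion]\label{lem:inv}\leavevmode
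\begin{enumerate}
\item If $e:A$, then the premises of the typing rule for the head of $e$ hold, and
  $A$ is equivalent to the classifier in its conclusion.
\item If $e\approx e':A$ in mode $j^\circ$, then $e$ and $e'$ are the same local
  variable, or they have the same hole as head, or they are $o(\theta)$ and
  $o(\theta')$ with $\theta\approx\theta':P_o^{j^\circ}$ and $A\approx A_o[\theta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Induction on derivations. A static mode has no computation or $\eta$ rule.
Equivalence of instances is symmetric and transitive by Lemma~\ref{lem:struct}(4,5).
\end{proof}

A redex is \emph{aligned} if the annotation, indices or level of its eliminator are
equivalent to those of the type of its constructor, as given by the signature. The
redexes for $\rec$ and $\seal$ are always aligned.

\begin{lemma}[Contraction]\label{lem:contr}
If $r:A$ in a dynamic mode, $r$ is aligned and $r\mapsto r'$, then $r\approx r':A$.
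\end{lemma}
\begin{proof}
We must show $r':A$. Invert the eliminator and the constructor, and convert the parts
of the latter along the alignment. Except for $\elim$, the claim now follows by
substitution or by the rule of a type former. The variable case of $\elim$ is also a
substitution. For code $o(\theta)$, inversion gives $\theta:P_o^{j^\circ}$, and
$A_o[\theta]$ is equivalent to the classifier in the indices. Each $r_i$ has the type
of $y_i$ by the rules for $\bx$, $\elim$ and $\Lambda$. So $b_o[\theta;\vec r\,]$ has
type $\M(\theta(\gamma),A_o[\theta],o(\theta))$, which is equivalent to $A$.
\end{proof}

The \emph{spine} of a static closure consists of the positions reached from its body
through arguments that are not ghosts and through local substitutions of holes. Its
\emph{size} is the number of operators on the spine that are not below a hole.

\begin{lemma}[Size]\label{lem:size}
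Substituting for global variables of layers below $j$ does not change the size of a
closure of mode $j^\circ$.
\end{lemma}
\begin{proof}
Every hole on its spine has mode $j^\circ$, so none of them is replaced.
\end{proof}

\section{Reduction and Convertibility}

\subsection{Reduction Relations}

A position is \emph{static} if it lies on the spine of a static closure, and
\emph{dynamic} otherwise. We write $e\to e'$ for the contraction of a redex at any
dynamic position, including positions under binders, in annotations and in values.
Reduction is untyped and finitely branching. SN means strongly normalizing for $\to$.

A \emph{frame} $F$ is one of $\El$, $\rec$, an application, $\lb$ or $\elim$, with a
gap for its principal argument $t$. Let $E$ range over nested frames. \emph{Head
reduction} is $E[r]\hd E[r']$ for $r\mapsto r'$, and it is deterministic. An
expression is \emph{canonical} if its head is a type former other than $\El$ and
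$\seal$, an encoding, $\ze$, $\su$, an abstraction or $\bx$. The \emph{neutral}
expressions are
\[
\nu::=x\sep u[\vec w;\delta]\sep F[\nu]\sep
\elim(\iota;\vec M,\vec b,\bx(\iota',\cl{u[\vec w;\delta]})).
\]
Canonical and neutral expressions have no head step, and reduction preserves their
form. Hence they are SN as soon as their immediate parts are.

\begin{lemma}[Stability]\label{lem:stab}
If $e\to e'$, then $e[\theta]\to^*e'[\theta]$. If $\theta\to\theta'$ in one entry,
then $e[\theta]\to^*e[\theta']$.
\end{lemma}
\begin{proof}
We prove both claims by induction on the depth of $\theta$ and then on $e$, using
Lemma~\ref{lem:alg} at a redex. At a replaced hole, a step in the closure or in the
arguments of the hole is handled by IH for the inner substitution. Dynamic positions
stay dynamic, since only static closures and static terms are substituted on a spine.
\end{proof}

\begin{lemma}[Head Expansion]\label{lem:perp}
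If $r\mapsto r'$, the immediate parts of $r$ are SN, and $E[r']$ is SN, then $E[r]$ is
SN.
\end{lemma}
This is the usual perpetuality argument~\cite{RSSX99}.
\begin{proof}
The side parts of $E$ are SN because they occur in $E[r']$. We do induction on the sum
of the maximal reduction lengths of these and of the parts of $r$. Since $r$ is not
canonical, no frame of $E$ is a redex in $E[r]$. So a step either contracts $r$, or
happens in one of the parts. In the second case it yields $E_1[r_1]$, where $r_1$ is a
redex of the same form. For $\elim$ this uses that the head of the code is at a static
position. By Lemma~\ref{lem:stab}, $E[r']\to^*E_1[r_1']$ for the contractum $r_1'$ of
$r_1$. So IH applies.
\end{proof}

\subsection{Convertibility Checking}

We compare normal forms without consulting types, following Coquand~\cite{Coq91}. For
SN expressions and values, define $N$ by the first clause that applies. The first
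three clauses are used only at dynamic positions.
\begin{itemize}
\item If $e\hd e'$, then $N(e)=N(e')$.
\item $N(\lambda_aX.\,t)=\eta(\lambda X.\,N(t))$. Here $\eta(\lambda X.\,m\cdot X)=m$
  if no variable of $X$ is free in $m$, and otherwise $\eta$ does nothing.
\item $N(t\cdot_as)=N(t)\cdot N(s)$.
\item Otherwise, $N$ keeps the head symbol and is applied to the immediate parts.
\end{itemize}
The annotation $a$ is erased, but the result records whether the product is $\Pi$ or
$\forall_q$. The recursion is on the maximal reduction length and then on size, so $N$
is computable on SN input. We check convertibility by testing $N(e)=N(e')$.

\begin{definition}
In given contexts, at a given classifier or sort, we write
\begin{itemize}
\item $e\simeq e'$ if $e\approx e'$, both are SN, and $N(e)=N(e')$;
\item $e\ev e'$ if $e\approx e'$, $e$ is SN, and $e\hd^*e'$.
\end{itemize}
\end{definition}
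Thus $\simeq$ is a partial equivalence relation (PER) that contains $\ev$. Both
relations are closed under weakening and conversion.

\begin{lemma}\label{lem:simeq}
Let all expressions below be well typed in a dynamic mode.
\begin{enumerate}
\item Two canonical or two neutral expressions with the same head symbol are related
  by $\simeq$ if their corresponding parts are.
\item If $\lambda_aX.\,t\cdot_aX$ is SN and $X$ is fresh, then
  $\lambda_aX.\,t\cdot_aX\simeq t$.
\item If $e\ev e'$ and $F[e']$ is SN, then $F[e]\ev F[e']$.
\item If $r\mapsto r'$, $r$ is aligned, and $r'$ and the parts of $r$ are SN, then
  $r\ev r'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from congruence and the definition of $N$. For (2), let $t\hd^*f$
where $f$ has no head step. If $f\cdot_aX$ is a redex, then $f=\lambda_{a'}X.\,t'$ and
both sides have normal form $\eta(\lambda X.\,N(t'))$. Otherwise the left side has
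normal form $\eta(\lambda X.\,N(f)\cdot X)=N(f)$. For (3), apply Lemma~\ref{lem:perp}
backwards along $e\hd^*e'$. Each contracted redex is SN because $e$ is. Item (4)
combines Lemmas~\ref{lem:contr} and~\ref{lem:perp}.
\end{proof}

\section{Logical Relations for \dlw{}}

Fix a layer $n$. A \emph{world} $\Omega=\Psi;\Gamma$ is a pair of contexts that is
well formed in mode $n$. An \emph{extension} $\Omega'\supseteq\Omega$ adds global and
local declarations. Judgments about expressions in a world are in mode $n$.

\subsection{Kripke Logical Relations}

For $\alpha\le\omega$ we define $\Omega\Vdash_\alpha T\sim T'\searrow R$, where $R$ is
a binary relation on the terms of type $T$. The definition is by recursion on
$\alpha$, and it is inductive for each $\alpha$. Every clause requires $T\ev W$,
$T'\ev W'$ and $W\simeq W'$. Let $\mathit{Ne}(t,t')$ mean that $t\ev\nu$ and
$t'\ev\nu'$ for some neutral $\nu\simeq\nu'$.
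\begin{description}
\item[Neutral types.] $W$ and $W'$ are neutral, and $R=\mathit{Ne}$.
\item[Natural numbers.] $W=W'=\Nat$. The relation $R$ is the least one that contains
  $\mathit{Ne}$, relates $t,t'$ if both $\ev\ze$, and relates $t,t'$ if
  $t\ev\su\,s$, $t'\ev\su\,s'$ and $R(s,s')$.
\item[Universes.] $W=W'=\Ty_l$ with $\|l\|<\alpha$. Here $R(t,t')$ holds iff
  $t\simeq t'$ and $\Omega\Vdash_{\|l\|}\El\,t\sim\El\,t'\searrow R'$ for some $R'$.
\item[Contextual types.] $W=\Box_B(\iota)$ and $W'=\Box_B(\iota')$ have the same head
  operator, and $\iota\simeq\iota'$. Here $R(t,t')$ holds iff $\mathit{Ne}(t,t')$, or
  $t\ev\bx(\iota_1,c)$ and $t'\ev\bx(\iota_2,c')$ with
  $\iota\simeq\iota_1\simeq\iota_2$ and $c\simeq c'$.
\item[Products.] $W=\mathcal Q(a)$ and $W'=\mathcal Q(a')$ with $a\simeq a'$
  componentwise. Let $T_1$ and $T_1'$ be the codomains. For each
  $\Omega'\supseteq\Omega$ there is a relation $D$ on arguments.
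  \begin{itemize}
  \item For $\Pi$ with domains $S$ and $S'$, we require
    $\Omega'\Vdash_\alpha S\sim S'\searrow D$.
  \item For $\forall_q$, $D$ is the relation $\simeq$ on lists of values for the bound
    telescope.
  \end{itemize}
  For each $(s,s')\in D$ we require
  $\Omega'\Vdash_\alpha T_1[s]\sim T_1'[s']\searrow C_{s,s'}$. Then $R(t,t')$ holds
  iff $t\simeq t'$ and $C_{s,s'}(t\cdot_bs,\ t'\cdot_{b'}s')$ for all $\Omega'$, all
  $(s,s')\in D$ and all annotations $b\simeq b'\simeq a$ in $\Omega'$.
\end{description}
The judgment being defined occurs only positively in its own premises. Notice that
the conditions on code, and on the arguments of meta-functions, refer only to
$\simeq$. This is why these types may live in the lowest universe.

We write $T\sim T'$ if $\Omega\Vdash_\omega T\sim T'\searrow R$ for some $R$, and we
call $T$ \emph{reducible} if $T\sim T$. We write $t\sim t':T$ if $T$ is reducible and
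its relation holds of $(t,t')$. The notation $T\sim T':@\,l$ means $T\sim T'$.

\subsection{Properties of the Logical Relations}

\begin{lemma}[Irrelevance and PER]\label{lem:per}
Suppose $\Omega\Vdash_\alpha T\sim T'\searrow R$.
\begin{enumerate}
\item Every derivable judgment in $\Omega$, at any index, that has $T$ or $T'$ on
  either side has the relation $R$.
\item $R$ is a PER.
\item $\Omega\Vdash_\alpha T'\sim T\searrow R$.
\item If $T'$ is related to $T''$ in $\Omega$ at any index, then
  $\Omega\Vdash_\alpha T\sim T''\searrow R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We do induction on $\alpha$ and then on the derivation. Head reduction is
deterministic, so two derivations that share a type use the same clause. For neutral
types, natural numbers and contextual types, all claims follow because $\simeq$ is a
PER closed under conversion. The relation of a universe depends only on $l$, and it is
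a PER by IH at $\|l\|$.

Consider a product. By IH or by the properties of $\simeq$, $D$ is a PER, and it is
shared by any derivation as in (1). For $(s,s')\in D$, the judgment for $C_{s,s}$
shares a type with that for $C_{s,s'}$ and with that for $C_{s',s}$. By IH, the
relation $C$ therefore depends only on the $D$-class of its indices. Each codomain
judgment of the other derivation shares a type with one of ours, so it has the same
relation. The annotations $b,b'$ range over the same class. This gives (1).

For (2), symmetry uses the pair $(s',s)$ and symmetry of $C$. Transitivity uses the
pairs $(s,s)$ and $(s,s')$ and transitivity of $C$. For (3), reverse
$T_1[s']\sim T_1'[s]$ by IH. For (4), compose $T_1[s]\sim T_1'[s]$ with
$T_1'[s]\sim T_1''[s']$ by IH. The domains are handled by IH directly.
\end{proof}

In particular, related types have the same related terms. We use this without further
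mention.

\begin{lemma}\label{lem:basic}
Suppose $\Omega\Vdash_\alpha T\sim T'\searrow R$.
\begin{enumerate}
\item (Monotonicity) The judgment holds at all larger indices. It also holds in every
  extension, with a relation containing $R$.
\item (Escape) $T\simeq T'$, and $R(t,t')$ implies $t\simeq t'$.
\item (Reflection) If $\nu\simeq\nu':T$ are neutral, then $R(\nu,\nu')$.
\item (Expansion) If $T_0\ev T$, then $\Omega\Vdash_\alpha T_0\sim T'\searrow R$. If
  $t_0\ev t$ and $R(t,t')$, then $R(t_0,t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each claim is an induction on the derivation. Items (1) and (2) are immediate from the
clauses and Lemma~\ref{lem:simeq}(1). In (3), at a universe, $\El\,\nu\simeq\El\,\nu'$
are neutral types. At a product, $D$ is contained in $\simeq$ by (2), so
$\nu\cdot_bs\simeq\nu'\cdot_{b'}s'$ are neutral and IH applies.

Item (4) holds for types, and for terms of neutral types, $\Nat$ and $\Box$, because
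$\ev$ is transitive. At a universe, $\El\,t$ is SN by (2). So $\El\,t_0\ev\El\,t$ by
Lemma~\ref{lem:simeq}(3), and we use the claim for types. At a product, we get
$t_0\cdot_bs\ev t\cdot_bs$ in the same way and use IH.
\end{proof}

\subsection{Semantic Rules}

Two equivalent instances $\theta\approx\theta'$ of $P_o^n$ in $\Omega$, with arguments
$e_i$ and $e_i'$, are \emph{related} if the following hold.
\begin{enumerate}
\item[(i)] Corresponding parameters and arguments are related by $\simeq$.
\item[(ii)] In every extension of $\Omega$, for all values
  $\vec w\simeq\vec w':V_i[\theta]$ and all terms $\vec s\sim\vec s\,'$ related at the
  types $\Xi_i[\theta,\vec w,\vec s\,]$,
  \[
  e_i[\vec w,\vec s\,]\sim e_i'[\vec w',\vec s\,']:A_i[\theta,\vec w,\vec s\,].
  \]
\end{enumerate}
Let $H(k)$ be the statement that, in every global context, equivalent values of layers
below $k$ are related by $\simeq$. The statement $H(0)$ concerns levels and is trivial.

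\begin{lemma}[Operators]\label{lem:ops}
Let $o$ have layer $k\le n$, and assume $H(k)$. If $\theta$ and $\theta'$ are related
instances of $P_o^n$, then $o(\theta)\sim o(\theta'):A_o[\theta]$.
\end{lemma}
\begin{proof}
If $o$ is canonical, then $o(\theta)\simeq o(\theta')$ by (i) and
Lemma~\ref{lem:simeq}(1).

\emph{Case} $\Nat$, $\Ty$, $\Box$, $\Pi$, $\forall_q$, $\ze$, $\su$, $\bx$. Conditions
(i) and (ii) are the premises of the corresponding clause.

\emph{Case} $\El$. Use the clause for universes and monotonicity.

\emph{Case} an encoding in $\Ty_l$. We first relate the two decoded types at index
$\|l\|$. For $\widehat\Nat$ and $\widehat\Box$, the clauses apply at any index. For
$\widehat\Ty_{l'}$ we have $\|l'\|<\|1+l'\|$. For $\widehat\Pi$ and
$\widehat\forall_q$, condition (ii) relates the decoded domains and codomains at
indices at most $\|l\|$, and we use monotonicity. By escape and
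Lemma~\ref{lem:simeq}(4), $\El\,o(\theta)$ is related by $\ev$ to its decoding, and
likewise for $\theta'$. We conclude by expansion.

\emph{Case} $\lambda_aX.\,t$. The product is reducible as in the first case. Let
$(s,s')\in D$ and $b\simeq b'\simeq a$. By (ii), $t[s]\sim t'[s']$. The redex
$(\lambda_aX.\,t)\cdot_bs$ is aligned. So $(\lambda_aX.\,t)\cdot_bs\ev t[s]$ by escape
and Lemma~\ref{lem:simeq}(4), and likewise on the right. We conclude by expansion.

\emph{Case} an application. Use the clause for products, with the annotations of
$\theta$ and $\theta'$ for $b$ and $b'$.

\emph{Case} $\seal$. Use (ii), Lemma~\ref{lem:simeq}(4) and expansion.

There remain $\rec$, $\lb$ and $\elim$. Write $F[t]$ and $F'[t']$ for the two sides.
By (ii), the motive sends related arguments to related types. In particular, the
result type is reducible. We use two observations.
\begin{itemize}
\item If $t\ev f$ and $t'\ev f'$, where $F[f]\simeq F'[f']$ are neutral, then we are
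  done by reflection, Lemma~\ref{lem:simeq}(3) and expansion. This covers the case
  $\mathit{Ne}(t,t')$.
\item If $t\ev f$ and $t'\ev f'$, where $F[f]$ and $F'[f']$ are aligned redexes, then
  it suffices to relate the contracta at the result type. This follows from escape,
  Lemma~\ref{lem:simeq}(3,4) and expansion.
\end{itemize}

\emph{Case} $\rec$. We do induction on $t\sim t':\Nat$. If both reduce to $\ze$, the
base cases are related at $M[\ze]$ by (ii), and $M[\ze]\sim M[t]$. If they reduce to
$\su\,s$ and $\su\,s'$, then IH relates the recursive calls at $M[s]$. By (ii) the
step cases are related at $M[\su\,s]$, and $M[\su\,s]\sim M[t]$.

\emph{Case} $\lb$. Let $t\ev\bx(\iota_1,c)$ and $t'\ev\bx(\iota_2,c')$. Since
$c\simeq c'$, condition (ii) relates the instantiated bodies at $M[\bx(\iota,c)]$.
This type is related to $M[t]$, because $\bx(\iota,c)\sim t$.

\emph{Case} $\elim$, where $k=j+1$. We keep the motives and branches fixed, and we
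prove the claim in all extensions of $\Omega$, for both $B$, all $\iota\simeq\iota'$
and all $t\sim t':\Box_B(\iota)$. We may assume $t\ev\bx(\iota_1,c)$ and
$t'\ev\bx(\iota_2,c')$ with $c\simeq c'$. We do induction on the size of $c$, and
distinguish the cases of Lemma~\ref{lem:inv}(2).

If both bodies have a hole as head, then the first observation applies. If both are
the same variable, then (ii) relates $b_{\op{var}}[\iota_1,c]$ and
$b'_{\op{var}}[\iota_2,c']$ at $M_\Trm[\iota_1;\bx(\iota_1,c)]$, which is related to
the result type.

Otherwise the bodies are $o_1(\xi)$ and $o_1(\xi')$ with
$\xi\approx\xi':P_{o_1}^{j^\circ}$. Here $\xi(\gamma)$ and $\xi'(\gamma)$ are the
contexts in $\iota_1$ and $\iota_2$. All these values have layer at most $j$, so
$\xi\simeq\xi'$ by $H(k)$. Let $e_i$ and $e_i'$ be arguments of the two bodies that
are not ghosts. Take $\vec w\simeq\vec w':V_i[\xi]$ in any extension. By
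Lemma~\ref{lem:struct}(5) and $H(k)$,
\[
\iota_i[\vec w]\simeq\iota_i'[\vec w']\qquad\text{and}\qquad
\cl{e_i[\vec w]}\simeq\cl{e_i'[\vec w']}.
\]
So the two boxes formed from these data are related. The variables $V_i$ have layers
below $j$. By Lemma~\ref{lem:size}, $\cl{e_i[\vec w]}$ is therefore smaller than $c$,
and IH relates the two recursive calls. Their types are related by (ii) for the
motives. Taking the identity for $\vec w$ and $\vec w'$ and using escape, we also get
condition (i) for the abstractions over $V_i$. The case of abstractions, if $V_i$ is
nonempty, now gives $r_i\sim r_i'$ at the type of $y_i$.

By (ii) for the branch of $o_1$,
\[
b_{o_1}[\xi;\vec r\,]\sim b'_{o_1}[\xi';\vec r\,']:M_B[\iota_3;\bx(\iota_3,c)],
\qquad\text{where }\iota_3=\idx(\xi(\gamma),A_{o_1}[\xi]).
\]
Inversion gives $\iota_3\approx\iota_1$, so $\iota_3\simeq\iota$ by $H(k)$. Hence
$\bx(\iota_3,c)\sim t$, and the type above is related to $M_B[\iota;t]$. The second
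observation concludes the proof.
\end{proof}

\subsection{Fundamental Theorem}

Let $j\le n$, and let $\Psi,V;\Gamma$ be well formed in mode $j$, where all of $V$ has
layers below $j$. Let $\Omega$ be a world whose global context extends $\Psi$. The
substitutions $\rho=(\vec w,\delta)$ and $\rho'=(\vec w',\delta')$ are \emph{related
environments} in $\Omega$ if the following hold.
\begin{itemize}
\item $\vec w\approx\vec w':V$ and $\delta\approx\delta':\Gamma[\vec w]$.
\item For each $x:T$ in $\Gamma[\vec w]$, with counterpart $x:T'$ in
  $\Gamma[\vec w']$, we have $T[\delta]\sim T'[\delta']$ and
  $\delta(x)\sim\delta'(x):T[\delta]$.
\end{itemize}
Related environments form a PER and are closed under extension of $\Omega$. The values
$\vec w$ and $\vec w'$ are only required to be syntactically equivalent. The variables
of $\Psi$, which may have any layer, are not replaced.

\begin{theorem}[Fundamental]\label{thm:fund}
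For every $j\le n$, the following hold.
\begin{enumerate}
\item If $\Psi,V;\Gamma\vdash_je\approx e':A$, and $\rho,\rho'$ are related
  environments, then $e[\rho]\sim e'[\rho']:A[\rho]$. The same holds for a typing
  judgment, with $e'=e$.
\item If $V$ is empty, then the identity environment is related to itself. Moreover,
  for arbitrary environments with empty $V$, the conditions $T[\delta]\sim T'[\delta']$
  follow from the other conditions.
\item $H(j+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We do induction on $j$. So $H(j)$ holds, as do (1) and (2) for all lower layers.

For (1), we do an inner induction on the derivation, generalizing over $V$, $\Gamma$,
$\Omega$ and the environments. A typing rule is the diagonal case of its congruence
rule. Lemma~\ref{lem:struct} provides all syntactic equivalences that we need. In
particular, equivalent values of layers below $j$ stay equivalent under $\rho$ and
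$\rho'$, and so they become related by $\simeq$.

\emph{Case} a local variable. This is part of the definition of related environments.

\emph{Case} symmetry, transitivity or conversion. Use IH with $(\rho',\rho)$ or
$(\rho,\rho)$ as needed, together with Lemma~\ref{lem:per}. For terms, IH on the guard
gives $A[\rho]\sim A[\rho']$.

\emph{Case} an operator $o$. We show that the two instances become related, and then
apply Lemma~\ref{lem:ops}. For (ii), extend $V$ by $V_i$, which has layers below $j$,
and extend the environments by $\vec w,\vec s$ and $\vec w',\vec s\,'$. The required
relations between the types of $\Xi_i$ follow one after the other from IH on the
guards. Then IH on the $i$-th premise gives (ii). For (i), the parameters have layers
below $j$. For an argument, we use (ii) with the identity values of $V_i$ and the
variables of $\Xi_i$, and then escape. These variables are related to themselves by
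reflection, since their types are reducible by IH on the guards.

\emph{Case} $u[\vec w_0;\delta_0]\approx u[\vec w_0';\delta_0']$. Let
$\vec w_1,\delta_1$ and $\vec w_1',\delta_1'$ be the arguments after applying $\rho$
and $\rho'$. The entries of $\delta_1$ and $\delta_1'$ are related at their types. For
explicit entries this is IH, and for entries that come from a replaced $\wk_g$ it is
the assumption on the environments. Also $\vec w_1\simeq\vec w_1'$, since the
parameters of $u$ have layers below $j$.

If $u$ is declared in $\Psi$, then both sides remain neutral, and they are related by
$\simeq$ by escape. For types we are done by the clause for neutral types. For terms,
the type is reducible by IH on the guard, and we use reflection.

If $u$ is declared in $V$, then it has a layer $j'<j$. The environments replace it by
equivalent closures $\cl{e_1}\approx\cl{e_1'}$. Hence
$e_1[\vec w_1]\approx e_1'[\vec w_1']$ in mode $j'$, after lifting if $u$ is static.
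This judgment holds over the global context of $\Omega$ and the instantiated local
context of $u$. By (2) at layer $j'$, $\delta_1$ and $\delta_1'$ are related
environments for it. By (1) at layer $j'$,
\[
e_1[\vec w_1][\delta_1]\sim e_1'[\vec w_1'][\delta_1']
\]
at the instantiated classifier of $u$. This is the goal, by Lemma~\ref{lem:alg}.

\emph{Case} $r\approx r'$ with $r\mapsto r'$. By IH on the typing of $r$ and escape,
$r[\rho]$ is SN. So $r[\rho]\ev r'[\rho]$ by Lemmas~\ref{lem:alg}
and~\ref{lem:struct}. By IH on the typing of $r'$, we have $r'[\rho]\sim r'[\rho']$.
We conclude by expansion.

\emph{Case} $\eta$. Write $f=(\lambda_aX.\,t\cdot_aX)[\rho]$. By IH on the guard, $f$
is SN. By IH, $t[\rho]\sim t[\rho']$. So $f\simeq t[\rho']$ by
Lemma~\ref{lem:simeq}(2). For $(s,s')\in D$ and $b\simeq b'\simeq a[\rho]$, the clause
for products gives $t[\rho]\cdot_{a[\rho]}s\sim t[\rho']\cdot_{b'}s'$. Since
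$f\cdot_bs\ev t[\rho]\cdot_{a[\rho]}s$ by Lemma~\ref{lem:simeq}(4), we conclude by
expansion.

This proves (1). Item (2) is an induction on $\Gamma$, which applies (1) to each type
in turn. For the identity, we use reflection to relate each variable to itself.

For (3), items (1) and (2) and escape show that equivalent expressions of mode $j$ are
related by $\simeq$. This settles contexts and dynamic closures of layer $j$. The body
of a static closure lifts to mode $j$, where it has at least as many reductions, so the
closure is SN. Two equivalent static bodies have the same $N$, by induction on their
derivation. Indeed, $N$ copies the spine, the ghosts are equivalent in mode $j$, and
the parameters are covered by $H(j)$.
\end{proof}

\section{Consequences and Decidability}

Since $n$ was arbitrary, Theorem~\ref{thm:fund} is available at every layer. With the
identity environment, it shows that $e\approx e':A$ in mode $n$ implies
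$e\sim e':A$, and hence $e\simeq e'$.

\subsection{Normalization and Preservation}

\begin{theorem}[Strong Normalization]\label{thm:sn}
At every layer, every well-typed expression and value is strongly normalizing.
\end{theorem}
\begin{proof}
Use escape for expressions and Theorem~\ref{thm:fund}(3) for values.
\end{proof}

\begin{lemma}[Injectivity]\label{lem:inj}
Let $T\approx T'$ in a dynamic mode, where each side is canonical or neutral. Then
both are neutral, or both have the same type former and their annotations, indices or
levels are equivalent.
\end{lemma}
\begin{proof}
We have $T\sim T'$, and neither side has a head step. Inspect the clause that relates
them.
\end{proof}

\begin{lemma}[Preservation]\label{lem:pres}
If $e:A$ and $e\to e'$, then $e\approx e':A$. The same holds for values.
\end{lemma}
\begin{proof}
By inversion and injectivity, every well-typed redex at a dynamic position is aligned.
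So Lemma~\ref{lem:contr} applies to it, at the layer of that position. The equivalence
extends to the whole expression by inversion and congruence.
\end{proof}

\subsection{Decidability of Convertibility and Type Checking}

\begin{lemma}[Soundness]\label{lem:sound}
Let $e:A$ and $e':A'$ be normal for $\to$, in the same contexts and mode, with
$N(e)=N(e')$. Assume that $A\approx A'$, or that neither is an abstraction at a
dynamic position. Then $A\approx A'$ and $e\approx e':A$.
\end{lemma}
\begin{proof}
We first note that in a normal, well-typed application at a dynamic position, the
function is not an abstraction. Otherwise, by injectivity, the application would be a
redex. Also, $N$ keeps the head symbol of a normal expression that is not an
abstraction, and $\eta$ only passes to a subexpression. So $N(e)$ and $N(e')$ contain
no erased application whose function is an erased abstraction.

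We prove the lemma for all layers and modes at once. The induction is on the total
number of abstractions at dynamic positions, and then on the total number of symbols.
Neither count includes the annotations that $N$ erases.

\emph{Case} one side is a dynamic abstraction with annotation $a$. Then both sides
have type $\mathcal Q(a)$. For a side $f$, let $f^X$ be its body if $f$ is an
abstraction, and $f\cdot_aX$ otherwise. In both cases $f^X$ is normal. By injectivity
it has the codomain as its type, and $f\approx\lambda_aX.\,f^X$. Moreover, $N(f^X)$ is
determined by $N(f)$: it is $m$ if $N(f)=\lambda X.\,m$, and it is $N(f)\cdot X$
otherwise. Here we use the first paragraph in the case where $\eta$ contracts. So
$N(e^X)=N(e'^X)$. There are fewer abstractions, so IH gives $e^X\approx e'^X$, and
hence $e\approx e'$.

In the remaining cases, $e$ and $e'$ have the same head symbol.

\emph{Case} dynamic applications $t\cdot_as$ and $t'\cdot_{a'}s'$. Neither $t$ nor $t'$
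is an abstraction. By IH, $\mathcal Q(a)\approx\mathcal Q(a')$ and $t\approx t'$. By
injectivity, $a\approx a'$. So $s$ and $s'$ have equivalent types or sorts, and IH
gives $s\approx s'$. We conclude by congruence.

\emph{Case} any other head. Then $N$ retains all immediate parts, and we compare them
from left to right. Once the earlier parts are equivalent, the next two have
equivalent contexts and classifiers by Lemma~\ref{lem:struct}(5), so IH applies.
Values are compared in the same way: levels are identical, contexts are compared type
by type, and closures by their bodies in the mode of their sort. We conclude by
congruence.
\end{proof}

\begin{theorem}[Decidability of Convertibility]\label{thm:conv}
Let $\Psi;\Gamma\vdash_ne:A$ and $\Psi;\Gamma\vdash_ne':A$. Then
$\Psi;\Gamma\vdash_ne\approx e':A$ iff $N(e)=N(e')$. In particular, convertibility is
decidable at every layer.
\end{theorem}
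\begin{proof}
Equivalent expressions are related by $\simeq$, which gives one direction. For the
other, reduce $e$ and $e'$ to normal forms, using Theorem~\ref{thm:sn}. By
preservation, each is equivalent to its normal form, and so has the same $N$. Now
apply Lemma~\ref{lem:sound}.
\end{proof}

The function $N$ does not depend on the layer. Hence higher layers prove no new
equations between expressions of a lower one.

\begin{corollary}[Conservativity of Equivalence]
Let $j\le n$, and let $e:A$ and $e':A$ in mode $j$. If $e\approx e':A$ in mode $n$,
then also in mode $j$.
\end{corollary}

\begin{theorem}[Decidability of Type Checking]\label{thm:check}
In every mode, it is decidable whether $\Psi$, $\Gamma$ and $A$ are well formed and
$\Psi;\Gamma\vdash_\mu e:A$.
\end{theorem}
\begin{proof}
In well-formed contexts, we infer a classifier by recursion on $e$. For a variable, we
look it up. For a hole or an operator, we test the condition on modes or layers. Then
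we check the parts from left to right against the sort or template, and we return the
instantiated classifier. To check a part, we infer its classifier and compare it with
the expected one. The expected classifier and its contexts are well formed by
Lemma~\ref{lem:guards} and substitution, so Theorem~\ref{thm:conv} decides the
comparison. The procedure is sound by the rules and Lemma~\ref{lem:guards}, and it is
complete by inversion. We check $\Psi$, $\Gamma$ and $A$ beforehand in the same way,
one declaration at a time.
\end{proof}

\begin{theorem}[Canonicity and Consistency]\label{thm:canon}
Let $\Psi$ declare only level variables, and let $\Psi;\cdot\vdash_nt:T$.
\begin{itemize}
\item If $T=\Nat$, then $t$ reduces to a numeral and is equivalent to it.
\item If $T=\Box_B(\iota)$, then $t$ reduces to a $\bx$ and is equivalent to it.
\item $T$ is not $\Pi(x:\Ty_l).\,\El\,x$.
\end{itemize}
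\end{theorem}
\begin{proof}
Every neutral expression has a free local variable or a free hole. So there are none
in $\Psi;\cdot$, and the first two claims follow from $t\sim t:T$.

For the third, $t\cdot x$ would be related to itself at the neutral type $\El\,x$ in
the world $\Psi;x:\Ty_l$. So there would be a neutral term of that type, necessarily
of the form $E[x]$. If $E$ is empty, then $\Ty_l\approx\El\,x$. Otherwise $\Ty_l$ is
equivalent to $\Nat$, a product or a contextual type. Each case contradicts
Lemma~\ref{lem:inj}.
\end{proof}

\section{The Layers Cannot Be Collapsed}

Finally, we ask whether one layer can handle its own code. Let
$q_0=(\cdot\mid c:[\cdot\vdash_{0^\circ}\Nat\at0])$ be the quantifier over closed code
of type $\Nat$. Choose $Q_1$ to contain $q_0$ and the quantifiers
$(I_B\mid c:C_B)$ for the binders of $\lb$.

The \emph{collapsed theory} has only the modes $0$ and $0^\circ$. It allows all
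operators of layers $0$ and $1$, except the recursors, in both modes. It drops the
requirement that parameters have a lower layer. Its recursors are generated from all
these operators as in Section~\ref{sec:modal}, where the operators of a quantifier $q$
use $q$ for their own binders. The recursors are allowed only in mode $0$. So code can
contain a recursor, for example under a seal, but cannot look into one. Substitution
is still well defined, and Lemmas~\ref{lem:alg} to~\ref{lem:contr} still hold, because
their inductions are on depth and not on layers.

\begin{theorem}[Inconsistency of Self-quotation]\label{thm:loop}
The collapsed theory has a closed term $z:\Nat$ with $z\to^+\su\,z$ and
$z\approx\su\,z$. It also has a closed term of type $\Pi(x:\Ty_0).\,\El\,x$.
\end{theorem}
\begin{proof}
All quantifiers below are $q_0$. Take the motives
\[
M_\Typ=\Nat\qquad\text{and}\qquad
M_\Trm[\ell,g,U;x]=\forall c.\ \Box_\Trm(0,g,\cl\Nat).
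\]
Every branch for a type returns $\ze$. Every branch for a term returns
$\Lambda c.\,\bx\cl\ze$, except for three.
\begin{itemize}
\item The branch for $\su\,u$ returns $\Lambda c.\,\bx\cl{\su\,u}$.
\item The branch for $\op{app}$ returns the recursive call on the argument $s$.
\item The branch for $\Lambda_{q_0}$ has a recursive call
  $y:\forall c'.\,\forall c.\,\Box_\Trm(0,\gamma,\cl\Nat)$ on the body. It returns
  $\Lambda c.\ y\cdot c\cdot c$.
\end{itemize}
Write $G\cl e$ for this recursor applied to $\bx\cl e$, at the appropriate indices.
Write $\op{run}\,t$ for $\lb(\Nat,\,c.c,\,t)$. Define
\begin{align*}
f&=\Lambda c.\ \op{run}\,(G\cl c\cdot c)&&:\forall c.\,\Nat,\\
d&=(\lambda(h:\forall c.\,\Nat).\,\ze)\cdot\bigl(\Lambda c.\ \su\,(\seal\,(f\cdot c))\bigr)&&:\Nat.
\end{align*}
The term $f$ occurs in $d$ only inside a ghost argument. So $d$ is closed code of type
$\Nat$, and $z=f\cdot\cl d$ is well typed. Using the branches for $\op{app}$,
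$\Lambda_{q_0}$ and $\su$ in this order,
\begin{align*}
G\cl d\cdot\cl d
&\to G\cl{\Lambda c.\ \su\,(\seal\,(f\cdot c))}\cdot\cl d\\
&\to^+\bigl(\Lambda c'.\ G\cl{\su\,(\seal\,(f\cdot c'))}\bigr)\cdot\cl d\cdot\cl d\\
&\to G\cl{\su\,(\seal\,z)}\cdot\cl d\ \to^+\ \bx\cl{\su\,(\seal\,z)}.
\end{align*}
Therefore $z\to\op{run}\,(G\cl d\cdot\cl d)\to^+\su\,(\seal\,z)\to\su\,z$. All these
redexes are aligned, so $z\approx\su\,z$ by Lemma~\ref{lem:contr}.

Given $x:\Ty_0$, use $\rec$ to define $p(m):\Ty_0$ with $p(\ze)\approx x$ and
$p(\su\,m)\approx\widehat\Pi(p(m),x)$. The type $S=\El\,p(z)$ is then equivalent to
the function type from $S$ to $\El\,x$. Hence
$(\lambda y.\,y\cdot y)\cdot(\lambda y.\,y\cdot y)$ has type $\El\,x$.
\end{proof}

The construction of $z$ uses no universe, so it is not a paradox of size. It is a
diagonal argument in the tradition of G\"odel and L\"ob; see~\cite{GGF16} for a version
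with dependent types. Melham, Cohn and Childs~\cite{MCC13} find a loop in a reflective
language whose quotations all have one type, and remove it by typing the quotations.
Theorem~\ref{thm:loop} shows that typed quotations do not suffice in the presence of
our recursor. In \dlw{} the term $d$ cannot be passed to $f$, since it contains a
recursor of a higher layer than the code on which $f$ operates.

\end{document}
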